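# Non-perturbative Equivalence of the Gradient Flow Exact Renormalization Group and the Wilson-Polchinski Equation for Scalar Field Theories

Claude

*Autonomous unpublished manuscript*

## Abstract

The Gradient Flow Exact Renormalization Group (GFERG) coarse-grains a field by non-linear diffusion. Abe, Hamada and Haruna argued that in scalar theories its fixed points solve the Wilson-Polchinski (WP) equation, while its irrelevant exponents differ. We prove a non-perturbative equivalence of the two flows. Suppose that the field has dimension $\Delta>0$ and that each non-linear term, with $n$ fields and $d$ derivatives, satisfies $(n-1)\Delta+d>2$. Then an explicit change of variables, which tends to the identity at an optimal rate, maps every GFERG trajectory with bounded correlation functions to an exact WP trajectory. For second-order flows, every WP fixed point with finite moments is reached. Trajectories approach each other at the same rates in the two frameworks, so the irrelevant exponents agree too. The condition on $n$ and $d$ cannot be dropped. We also show that the constraint-preserving flow of the $O(N)$ non-linear sigma model does not reach the Wilson-Fisher fixed point. We give another flow which, at any coupling, reproduces the WP scaling limits of the critical Ising model in two and three dimensions.

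## 1 Introduction

The Exact Renormalization Group (ERG) describes how the Wilson action $S_\tau$ changes as the cutoff is lowered by a factor $e^{-\tau}$ [1, 2]. Its fixed points define universality classes, and the flow near them determines critical exponents and corrections to scaling.

The gradient flow smooths a field by a diffusion equation, which can be chosen gauge covariant [3]. Sonoda and Suzuki used it as a block spin transformation and obtained GFERG [4]. For linear diffusion, GFERG is the WP equation. For non-linear diffusion it contains additional terms with higher functional derivatives. It has since been developed for gauge theories, and has recently been used to compute fixed points and exponents within truncations [5]. It is therefore important to know whether the additional terms change universal quantities.

The closest work on this question is by Abe, Hamada and Haruna [6], who treated general scalar flows. Put $\Delta=(D-2+\eta)/2$. They observed that a term with $n$ fields is multiplied by $\lambda^{n-1}\sim e^{-(n-1)\Delta\tau}$, and concluded that a limit of $S_\tau$ solves the WP fixed point equation if $\Delta>0$. A first-order calculation gave the WP values for the relevant exponents. It also gave irrelevant couplings that generically decay no faster than $\lambda^{n_{\min}-1}$, where $n_{\min}$ is the lowest degree of the non-linearity. They suggested that GFERG may thus not be an ERG, and left this open. Their argument does not establish that any trajectory converges to a given fixed point.

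In this paper we compare whole trajectories, without expanding or truncating the action. Define

$$
y(\Delta)=\min\,[(n-1)\Delta+d-2],\tag{1.1}
$$

where the minimum runs over the non-linear terms of the flow. Our results are as follows.

1. If $\Delta>0$ and $y>0$, every bounded GFERG trajectory lies within $O(e^{-y\tau})$ of an exact WP trajectory. For second-order flows the converse also holds (Theorem 1).
2. This correspondence preserves the rate at which two trajectories approach each other, however large that rate is (Theorem 2). The irrelevant exponents are therefore those of the WP equation, which answers the question of [6].
3. The equivalence can fail when $y\le0$. In particular, $\Delta>0$ alone is not sufficient.
4. The sigma model flow used in [6] does not reach the Wilson-Fisher (WF) fixed point. A different polynomial flow reaches it whenever the WP flow does (Theorem 3).

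Several ideas come from earlier work. The formal relation between changes of scheme and field redefinitions is due to Wegner and to Latorre and Morris [7]. Power counting like (1.1) was introduced by Bricmont, Kupiainen and Lin for deterministic, spatially decaying solutions [8]. Our converse adapts the Lyapunov-Perron method of invariant manifold theory; see [9] for its use in such equations. Piernot and Ying proved a linear scaling limit for the Allen-Cahn equation with short-range Gaussian data [10]. Here the data may be non-Gaussian and critical.

Section 2 sets up the GFERG equation and gives the general results. Section 3 treats the non-linear sigma model, and Section 4 summarizes. Kernel estimates and existence proofs are in the appendices.

## 2 GFERG for General Gradient Flow

### 2.1 GFERG Equation

Let $\phi$ be a real scalar field on $\mathbb R^D$ with finitely many components. We shift the flow time $t$ to $T=1+t=e^{2\tau}$ and consider

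$$
\partial_T\varphi=\partial^2\varphi+P[\varphi],\qquad \varphi(1,x)=\phi(x),\qquad P=\sum_{n\ge2,\;d\ge0}P_{n,d}.\tag{2.1}
$$

The sum is finite. Each $P_{n,d}$ is a local polynomial with constant coefficients, containing $n$ fields and $d$ derivatives in total. We call the flow *second order* if no single field carries more than two derivatives.

The rescaled field is

$$
\Phi_\tau(x)=\lambda(\tau)^{-1}\varphi(T,e^\tau x),\qquad \lambda(\tau)=e^{-\tau(D-2)/2}Z_\tau^{-1/2}.
$$

The definition of the Wilson action in [4, 6] can be written as

$$
e^{S_\tau}=\hat s\,\mu_\tau,\qquad \hat s=\exp\Big[\frac12\int_{x,x'}\mathcal D(x-x')\frac{\delta^2}{\delta\phi_a(x)\delta\phi_a(x')}\Big].
$$

Here $\mathcal D$ has Fourier transform $e^{-p^2}(1-e^{-p^2})/p^2$, and $\mu_\tau$ is the distribution of $\Phi_\tau$ when $\phi$ has distribution $\mu_0=\hat s^{-1}e^{S_0}$. We take $\mu_0$ to be a translation-invariant probability measure and work with the correlation functions

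$$
G^\Phi_\tau=\Big\langle\prod_{i=1}^m\partial^{\gamma_i}\Phi_\tau(x_i)\Big\rangle,
$$

suppressing component indices. The correlation functions of $S_\tau$ follow from these by Wick contractions with the fixed smooth kernel $\mathcal D$. All estimates on $G_\tau$ therefore hold for them as well.

With $\eta_\tau=\partial_\tau\log Z_\tau$, Eq. (2.1) becomes

$$
\partial_\tau\Phi=\Big(2\partial^2+x\cdot\partial+\frac{D-2+\eta_\tau}2\Big)\Phi+2\sum_{n,d}e^{(2-d)\tau}\lambda^{n-1}P_{n,d}[\Phi].\tag{2.2}
$$

Equivalently, with $\hat\phi=\phi+\mathcal D*\delta/\delta\phi$,

$$
\partial_\tau e^{S_\tau}=\mathcal L_{\rm WP}\,e^{S_\tau}-2\sum_{n,d}e^{(2-d)\tau}\lambda^{n-1}\int_x\frac{\delta}{\delta\phi_a(x)}P^a_{n,d}[\hat\phi]\,e^{S_\tau},
$$

where $\mathcal L_{\rm WP}$ generates the WP equation. The factor $e^{(2-d)\tau}$ does not appear in [6]. It equals one for the two-derivative flows used there as examples.

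A *GFERG trajectory* is a solution $\varphi$ of (2.1) with translation-invariant distribution. A *WP trajectory* is such a solution for $P=0$. We denote it by $\chi$ and its rescaled field by $X_\tau$. A fixed point is a trajectory whose rescaled distribution does not depend on $\tau$.

Unless stated otherwise, $\lambda=e^{-\Delta\tau}$. The coefficient of $P_{n,d}$ in (2.2) is then $2e^{-y_{n,d}\tau}$, where $y_{n,d}(\Delta)=(n-1)\Delta+d-2$.

Write $\|u\|_q=\langle|u|^q\rangle^{1/q}$. A smooth trajectory is *bounded* if

$$
\|\partial^\gamma\varphi(T,x)\|_q\le C_{\gamma,q}\,T^{-(\Delta+|\gamma|)/2}\qquad(T\ge1)\tag{2.3}
$$

for all $\gamma$ and all $q<\infty$. This says that each $G_\tau$ stays bounded, including at coincident points. It makes precise the assumption, needed in [6], that the operators multiplying $\lambda^{n-1}$ remain finite. It requires neither convergence nor weak coupling. A WP fixed point with finite moments is bounded, because its field is smoothed by the heat kernel.

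### 2.2 Fixed Points

We first construct the change of variables. Choose a smooth function $\theta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define

$$
(\mathcal Qf)(T)=\int_1^\infty ds\;Q(T,s)f(s),\qquad Q(T,s)=e^{-(T-s)p^2}\big[\theta(sp^2)-\mathbf 1_{s<T}\big],\tag{2.4}
$$

where $Q(T,s)$ acts as a Fourier multiplier. Appendix A shows that its position-space kernel satisfies

$$
\|Q(T,s)\|_{L^1}\le C_M\min\{1,(s/T)^M\}\qquad\text{for every }M.\tag{2.5}
$$

Early flow times are thus suppressed faster than any power. We set

$$
\mathcal W\varphi=\varphi+\mathcal QP[\varphi].\tag{2.6}
$$

This map does not depend on the action.

**Theorem 1.** *Let $\Delta>0$ and $y=y(\Delta)>0$.*

*(a) If $\varphi$ is a bounded GFERG trajectory, then $\chi=\mathcal W\varphi$ is a bounded WP trajectory, and*

$$
\|\partial^\gamma(X_\tau-\Phi_\tau)\|_q\le C'_{\gamma,q}\,e^{-y\tau}.\tag{2.7}
$$

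*(b) Let the flow be second order. For every bounded WP trajectory $\chi$ there is a bounded GFERG trajectory $\varphi$ such that $\|\partial^\gamma(\mathcal W\varphi-\chi)(T)\|_q=O(T^{-M})$ for all $\gamma,q,M$.*

*Proof of (a).* Since $n\Delta+d=2+\Delta+y_{n,d}$, Hölder's inequality and (2.3) give

$$
\|\partial^\gamma P[\varphi](s)\|_q\le Cs^{-1-(\Delta+y+|\gamma|)/2}.
$$

For $b>0$ and $M>b/2$,

$$
\int_1^\infty ds\,\min\{1,(s/T)^M\}\,s^{-1-b/2}\le CT^{-b/2}.\tag{2.8}
$$

Combining these with (2.5) and Minkowski's inequality, we obtain

$$
\|\partial^\gamma\mathcal QP[\varphi](T)\|_q\le CT^{-(\Delta+y+|\gamma|)/2}.
$$

This is (2.7), and it also shows that $\chi$ obeys (2.3).

The moment bounds justify Duhamel's formula

$$
\varphi(T)=e^{(T-1)\partial^2}\phi+\int_1^Tds\,e^{(T-s)\partial^2}P[\varphi](s).
$$

The term $-\mathbf 1_{s<T}$ in (2.4) cancels this integral. What remains is

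$$
\chi(T)=e^{(T-1)\partial^2}\psi,\qquad \psi=\phi+\int_1^\infty ds\,e^{(s-1)p^2}\theta(sp^2)P[\varphi](s).
$$

Hence $\chi$ is exactly the WP trajectory of the redefined bare field $\psi$. ∎

Part (b) is proved in Appendix B. Its difficulty is that a fixed point has arbitrarily large field values, from which a polynomial flow may blow up. We remove rare large fields scale by scale and then invert (2.6).

By (2.7) and Hölder's inequality, $G^\Phi_\tau-G^X_\tau=O(e^{-y\tau})$ uniformly in the positions. If $G^X_\tau$ converges, dominated convergence shows that its limit is invariant under heat flow followed by rescaling. We conclude the following.

**Corollary.** *Let $\Delta>0$ and $y>0$. Every limit of a bounded GFERG trajectory is a WP fixed point. For second-order flows, every WP fixed point of dimension $\Delta$ with finite moments is such a limit.*

Two extensions follow directly.

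- Suppose only that $\eta_\tau\to\eta$, so that $\lambda=e^{-\Delta\tau+o(\tau)}$. Apply Theorem 1 with a dimension slightly below $\Delta$. This gives (2.7) with $y$ replaced by any smaller number.
- The constants in Theorem 1 depend on the trajectory only through those in (2.3). A uniformly bounded family of trajectories and its WP images therefore have the same continuum limits. The resulting renormalized trajectories, and hence their relevant exponents, coincide.

**The rate is optimal.** Take one component and $P=(\partial_\mu\varphi)^2$, so that $y=\Delta$. Let $\varphi$ converge to a non-zero fixed point $X^*$. Then $c=\langle(\partial X^*)^2\rangle>0$, since a spatially constant fixed point with $\Delta>0$ vanishes. Integrating $\partial_T\langle\varphi\rangle=\langle(\partial\varphi)^2\rangle\simeq cT^{-1-\Delta}$ from infinity gives

$$
\langle\Phi_\tau\rangle\simeq-(c/\Delta)\,e^{-y\tau}.
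$$

Every bounded WP trajectory has zero mean, because its mean is conserved and tends to zero. Thus none of them approximates $\Phi_\tau$ faster than (2.7).

**The condition $y>0$ cannot be dropped.** Suppose that $y<0$, and let $P_*$ collect the terms attaining the minimum (1.1). Let $F$ be a polynomial in $\Phi$ and its derivatives at $x=0$. Denote its variation under $\delta\Phi=P_*[\Phi]$ by $\delta_*F$. Along a bounded trajectory, (2.2) gives

$$
\partial_\tau\langle F\rangle=2e^{|y|\tau}\big(\langle\delta_*F\rangle+o(1)\big).
$$

Since $\langle F\rangle$ is bounded, any limit as $\tau\to\infty$ must satisfy $\langle\delta_*F\rangle=0$ for every $F$.

For example, take $P=-g|\varphi|^2\varphi$ with $g\ne0$, which is the gradient flow of the quartic action. Here $y=2\Delta-2$. The choice $F=|\Phi|^2$ forces $\langle|\Phi|^4\rangle=0$ in the limit whenever $\Delta<1$. This flow therefore reaches no non-zero fixed point with $0<\Delta<1$, from any bare action. That range includes the WF fixed point below four dimensions. A counterexample with $y=0$ is given in Section 3.1.

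### 2.3 Flow Structure around Fixed Points

The GFERG equation depends explicitly on $\tau$, and a WP fixed point $S^*$ is in general not one of its solutions. Thus $S_\tau-S^*$ contains a drift of order $e^{-y\tau}$ even when no operator has been added. This drift is what limits the irrelevant exponents in [6]. The exponent of a perturbation must instead be read from the difference of two solutions. We now show that in such differences the non-linear terms affect only subleading orders.

Let $\varphi$ and $\varphi'$ be bounded GFERG trajectories. Write $\delta G^\Phi_\tau$ for the difference of their correlation functions, and $\delta G^X_\tau$ for that of $\mathcal W\varphi$ and $\mathcal W\varphi'$. Estimates below refer to all correlation functions and are uniform in the positions.

**Theorem 2.** *Let $\Delta>0$, and suppose that every term of $P$ has $d\ge2$. For every $\kappa\ge0$,*

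$$
\delta G^\Phi_\tau=O(e^{-\kappa\tau})\quad\Longleftrightarrow\quad\delta G^X_\tau=O(e^{-\kappa\tau}).
$$

*When these hold, for every $\epsilon>0$,*

$$
\delta G^\Phi_\tau=\delta G^X_\tau+O(e^{-(\kappa+y-\epsilon)\tau}).\tag{2.9}
$$

*If $P$ has terms with $d<2$ and $y>0$, the same statements hold for correlation functions with independent times $\tau_i$, with $\tau$ replaced by $\min_i\tau_i$.*

*Proof.* Fix $0<a\le\Delta$ with $y(a)>0$, and write $T_0=\min_iT_i$. We say that a difference of unequal-time correlation functions has *order $b$* if, for all $m$ and $\gamma_i$,

$$
\Big|\delta\Big\langle\prod_{i=1}^m\partial^{\gamma_i}\varphi(T_i,x_i)\Big\rangle\Big|\le C\,T_0^{-[b+m(\Delta-a)]/2}\prod_iT_i^{-(a+|\gamma_i|)/2}.\tag{2.10}
$$

At equal times this implies $\delta G_\tau=O(e^{-b\tau})$. By (2.3), order $0$ always holds. We denote the unequal-time differences by $\delta G^\varphi$ and $\delta G^\chi$.

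*Step 1. If $\delta G^\varphi$ has order $b$, then $\delta G^\chi-\delta G^\varphi$ has order $b+y$.*

Insert (2.6) into each factor of $G^\chi$. In every term other than $G^\varphi$, the factors in a non-empty set $I$ are replaced by

$$
\int ds_i\,Q(T_i,s_i)\,\partial^{\gamma_i}P_{n_i,d_i}[\varphi](s_i).
$$

The integrand is a linear combination of correlation functions of $\varphi$ with $m+\sum_{i\in I}(n_i-1)$ fields. The coefficients are the same for both trajectories, so (2.10) applies to the difference. The smallest time in the integrand is at least $T_0\prod_{i\in I}\min\{1,s_i/T_i\}$. The resulting negative powers of $\min\{1,s_i/T_i\}$ are absorbed by taking $M$ large in (2.5).

By (2.8), the integral over $s_i$ is bounded by

$$
CT_i^{-(a+|\gamma_i|+y_{n_i,d_i}(a))/2}.
$$

The $n_i-1$ additional fields supply a further factor $T_0^{-(n_i-1)(\Delta-a)/2}$. Since

$$
y_{n,d}(a)+(n-1)(\Delta-a)=y_{n,d}(\Delta)\ge y,
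$$

each $i\in I$ gains at least $T_0^{-y/2}$ relative to (2.10).

*Step 2. If $\delta G^\chi$ has order $b$, then so does $\delta G^\varphi$.*

By Step 1, order $b'$ for $\delta G^\varphi$ improves to $\min\{b,b'+y\}$. Start from $b'=0$ and repeat finitely many times.

Steps 1 and 2 with $a=\Delta$ prove the last sentence of the theorem.

*Step 3. If $\delta G^X_\tau=O(e^{-\kappa\tau})$ at equal times, then $\delta G^\chi$ has order $(1-a/\Delta)\kappa$.*

Express each $\chi(T_i)$ as the heat flow of $\chi(T_0)$. Put the derivatives on the field if $T_i\le2T_0$, and on the heat kernel otherwise. This bounds the difference by the first of the two quantities

$$
B_1=CT_0^{-(\kappa+m\Delta)/2}\prod_iT_i^{-|\gamma_i|/2},\qquad B_2=C\prod_iT_i^{-(\Delta+|\gamma_i|)/2}.
$$

Boundedness gives the second. The difference is therefore at most $B_1^{1-a/\Delta}B_2^{a/\Delta}$, which is (2.10) with the stated order.

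Now suppose that all terms have $d\ge2$. Then $y(a)>0$ for every $a>0$. Taking $a$ small and applying Steps 3, 2 and 1 shows that $\delta G^X_\tau=O(e^{-\kappa\tau})$ implies (2.9). In particular it implies $\delta G^\Phi_\tau=O(e^{-\kappa\tau})$.

Conversely, assume $\delta G^\Phi_\tau=O(e^{-\kappa\tau})$. By the implication just proved, a decay exponent $b$ for $\delta G^X_\tau$ improves to $\min\{\kappa,b+y/2\}$. Iteration from $b=0$ finishes the proof. ∎

To apply this, consider a second-order flow with $d\ge2$. Take a bounded WP trajectory that approaches $S^*$ along an irrelevant operator $\mathcal O_A$, with leading correction $e^{x_A\tau}$ and $x_A<0$. Apply Theorem 1(b) to it and to the fixed point itself. We obtain two GFERG trajectories converging to $S^*$. By (2.9), their difference has the same leading term, with the same exponent $x_A$ and the same amplitude. This holds however large $|x_A|$ is compared with $y$. Conversely, every decay rate between bounded GFERG trajectories is a decay rate between WP trajectories.

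For a simple illustration in $D\ge3$, take the Gaussian trajectories with covariance $e^{-2Tp^2}[1+c(p^2)^j]/p^2$, where $c\ge0$. They give $x_A=-2j$ for all $j\ge1$. All of these exponents occur in GFERG, although $y$ is fixed.

## 3 Example: Non-linear Sigma Model

Theorem 1(b) constructs a suitable bare measure. We now ask what happens when the bare measure is prescribed to be that of the $O(N)$ model with $|\phi|=1$.

### 3.1 Constraint-Preserving Flow

The flow of Makino and Suzuki [11], used in [6], is

$$
\partial_T\varphi=\partial^2\varphi-(\varphi\cdot\partial^2\varphi)\varphi.\tag{3.1}
$$

It gives $\partial_T(1-|\varphi|^2)=-2(\varphi\cdot\partial^2\varphi)(1-|\varphi|^2)$, so $|\varphi|=1$ is preserved. For every choice of $Z_\tau$, therefore,

$$
\langle|\Phi_\tau|^2\rangle=\lambda(\tau)^{-2},\qquad \langle|\Phi_\tau|^4\rangle=\langle|\Phi_\tau|^2\rangle^2.\tag{3.2}
$$

The first identity shows that $\lambda\to0$ is incompatible with bounded correlation functions. The terms multiplied by $\lambda^2$ in the GFERG equation thus cannot be discarded on the ground that $\lambda\to0$.

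The second identity excludes convergence of $G_\tau$ to any fixed point at which $|\Phi|^2$ fluctuates. The WF fixed point in $D=4-\epsilon$ is Gaussian at leading order, so there

$$
\langle|\Phi|^4\rangle/\langle|\Phi|^2\rangle^2=1+2/N+O(\epsilon).
$$

At finite $N$ it is therefore not reached. The constraint was invoked in [6] to exclude the Gaussian fixed point; Eq. (3.2) excludes the WF point for the same reason. By Theorem 1(b), Eq. (3.1) does have trajectories tending to any WP fixed point with $\Delta>0$ and finite moments, but their bare measures violate the constraint.

With the constraint, a non-zero finite limit requires $\lambda$ to tend to a constant, which is the case $\Delta=y=0$. This exception was noted in [6] and considered for the $O(3)$ model in [12]. The equivalence does fail there, as the following example shows.

Take $N=D=2$ and $\varphi=(\cos\alpha,\sin\alpha)$. Then (3.1) reduces to $\partial_T\alpha=\partial^2\alpha$. Let $h$ be the free field with covariance $g^2/p^2$, defined modulo constants, and let $\alpha_0$ be an independent uniform angle. Put

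$$
\alpha(T,x)=\alpha_0+(e^{T\partial^2}h)(x)-(e^{\partial^2}h)(0).
$$

The increments of $\alpha(T,\sqrt T\,\cdot)$ have a distribution independent of $T$, and the overall phase stays uniform and independent of them. This is a line of exact GFERG fixed points with $\lambda=1$ and

$$
\langle\Phi(x)\cdot\Phi(0)\rangle=\exp\Big[-g^2\int\frac{d^2p}{(2\pi)^2}\,\frac{e^{-2p^2}(1-\cos p\cdot x)}{p^2}\Big].
$$

In contrast, a WP fixed point with $\Delta=0$ satisfies $0=\partial_T\langle|\chi|^2\rangle=-2\langle|\partial\chi|^2\rangle$, so its field is spatially constant.

### 3.2 Wilson-Fisher Fixed Point

To reach the WF point, the flow must let $|\varphi|$ shrink. Consider the $O(N)$-covariant flow

$$
\partial_T\varphi=\partial^2\big(\varphi+g|\varphi|^2\varphi\big),\qquad g>0.\tag{3.3}
$$

We compare it with the WP trajectory $\chi=e^{(T-1)\partial^2}\phi$ of the *same* bare field. A lattice field is extended to be constant on unit cells and shifted by a uniform random vector, which makes it translation invariant. For a Schwartz function $f$, write $\Phi_\tau(f)=\int f\,\Phi_\tau$.

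**Theorem 3.** *Let $\phi$ be any translation-invariant random field with $\|\phi\|_6<\infty$. For every $g>0$, Eq. (3.3) has a global weak solution, unique in the class specified in Appendix C. For any normalization $\lambda$,*

$$
\|\Phi_\tau(f)-X_\tau(f)\|_2^2\le\frac{\|\partial f\|_{L^1}^2}{T\lambda^2}\,\mathcal E(T),\qquad \mathcal E(T)\le g^2\int_1^Tds\,\|\chi(s)\|_6^6,\tag{3.4}
$$

*where $\mathcal E$ is independent of $f$. If the last integral converges as $T\to\infty$, then $\mathcal E(T)\to0$.*

The proof is in Appendix C. No bound on the non-linear trajectory is assumed.

Suppose that $\|X_\tau\|_6$ is bounded for $\lambda=e^{-\Delta\tau}$, with $0<\Delta\le1$. Then $T\lambda^2=T^{1-\Delta}$ and $\|\chi(s)\|_6^6\le Cs^{-3\Delta}$. The right side of (3.4) tends to zero throughout this range. Thus, whenever the WP flow of the sigma model converges in this normalization to the WF point, the GFERG flow (3.3) converges to the same point. The convergence is in distribution for smeared fields.

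For the nearest-neighbor Ising model ($N=1$) at its critical temperature, the required bounds are known. Newman's Gaussian inequality [13] states that $\langle Y^6\rangle\le15\langle Y^2\rangle^3$ for any combination $Y$ of spins with non-negative coefficients. We apply it to $\chi(T,x)$ at each fixed value of the shift.

**Two dimensions.** The two-point function is bounded by $C|x|^{-1/4}$ [14]. Hence $\|\chi(T)\|_6^6\le CT^{-3/8}$. With $\lambda=e^{-\tau/8}$, Eq. (3.4) gives

$$
\|\Phi_\tau(f)-X_\tau(f)\|_2=O(e^{-\tau/4}).
$$

The spin field on a lattice of spacing $a$, normalized as $a^{15/8}\sum_z\sigma_z\delta_{az}$, converges in distribution to a non-Gaussian, scale-covariant field [15]. The two-point bound extends this convergence to Schwartz test functions. So $X_\tau$ converges to the heat-smoothed limit field, and the non-linear GFERG flow converges to this interacting fixed point for every $g>0$.

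**Three dimensions.** The Simon-Lieb and infrared bounds give $c|x|^{-2}\le\langle\sigma_0\sigma_x\rangle\le C|x|^{-1}$ for $x\ne0$ [16]. Choose $\lambda=\|\chi(T)\|_2$. Then $T\lambda^2\ge c'>0$ and $\|\chi(T)\|_6^6\le C'T^{-3/2}$. The latter is integrable, so Theorem 3 gives

$$
\|\Phi_\tau(f)-X_\tau(f)\|_2\to0.
$$

The two flows therefore have the same limits along every sequence $\tau\to\infty$. This statement assumes neither the existence of the scaling limit nor that of the exponent $\eta$.

## 4 Summary and Discussion

We have shown that, for $\Delta>0$ and $y>0$, the explicit map (2.6) turns bounded GFERG trajectories into exact WP trajectories. For second-order flows it reaches all bounded WP trajectories, up to errors smaller than any exponential in $\tau$. It also preserves the leading difference of two trajectories. GFERG then has the fixed points and the exponents of the WP equation, including the irrelevant ones. The additional rate found in [6] describes the decay of the couplings in the flow equation.

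The hypotheses matter. The quartic gradient flow has $y<0$ at the WF point and cannot reach it. The constraint-preserving sigma model flow has no bounded trajectory with $\Delta>0$. The flow (3.3) avoids both obstructions.

Some questions remain. The bare measure in Theorem 1(b) is not shown to come from a local action. For a prescribed local action we have proved convergence only for the flow (3.3), and only for smeared fields. We have also not classified the marginal case $y=0$. This case includes the Yang-Mills flow, for which the unrescaled gauge field scales with $\Delta=1$ and the terms have $(n,d)=(2,1)$ and $(3,0)$. The example in Section 3.1 shows that new fixed points can occur at $y=0$, so gauge theories require a different argument.

## Appendix A: Kernel Estimates

We write $\|\cdot\|_{L^1}$ for the norm of the position-space kernel of a multiplier. This norm is invariant under dilation and submultiplicative. Split

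$$
Q=Q_0-\mathbf 1_{T/2\le s<T}\,e^{-(T-s)p^2},
$$

and define also

$$
L(T,s)=-sp^2\theta'(sp^2)\,e^{-(T-s)p^2}.
$$

We claim that, for all $\gamma$ and $M$,

$$
\|\partial^\gamma Q_0\|_{L^1}+\|\partial^\gamma L\|_{L^1}\le C_{\gamma,M}\,T^{-|\gamma|/2}\min\{1,(s/T)^M\}.\tag{A.1}
$$

For $s\ge T/2$, both multipliers are $e^{-Tp^2}$ times a fixed smooth, compactly supported function of $\sqrt s\,p$. Putting the derivatives on $e^{-Tp^2}$ proves (A.1).

For $s<T/2$, both have the form $(sp^2)^Me^{-(T-s)p^2}\,\rho(\sqrt s\,p)$, where

$$
\rho(k)=\frac{\theta(k^2)-1}{(k^2)^M}\qquad\text{or}\qquad \rho(k)=-\frac{\theta'(k^2)}{(k^2)^{M-1}}.
$$

Take $2M>D$. Then $\rho$ is smooth, and it and all its derivatives are integrable, so its kernel is in $L^1$. By scaling, the remaining factor with $\gamma$ derivatives has norm at most $Cs^M(T-s)^{-M-|\gamma|/2}$. This proves (A.1), and (2.5) follows.

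For non-integer $r>0$, let $E_b^r$ be the Banach space of continuous functions on $[1,\infty)\times\mathbb R^D$ with finite norm

$$
\sup_{T\ge1}T^{b/2}\,\|u(T,\sqrt T\,\cdot)\|_{C^r},
$$

where $C^r$ is the Hölder space. Then

$$
\mathcal Q:E_{b+2}^{1/2}\longrightarrow E_b^{5/2}\quad\text{is bounded for every }b>0.\tag{A.2}
$$

For the $Q_0$ part, use (A.1) with $|\gamma|\le3$ and (2.8). For the other part, rescale to $T=1$ and use the standard Schauder estimate

$$
\Big\|\int_{1/2}^1ds\,e^{(1-s)\partial^2}f(s)\Big\|_{C^{5/2}}\le C\sup_s\|f(s)\|_{C^{1/2}}.
$$

The latter holds because a dyadic block of frequency $2^j$ decays under heat flow as $e^{-c4^j(1-s)}$, whose time integral gains $4^{-j}$ [17].

## Appendix B: Construction of GFERG Trajectories

We prove Theorem 1(b). Choose $0<a<\Delta$ so close to $\Delta$ that $y'=y(a)>0$ and $a+y'\ge\Delta$.

**Removing large fields.** Since $\chi$ solves the heat equation,

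$$
L(T,s)\chi(s)=-s\,\partial_s\theta(sp^2)\,\chi(T).
$$

Moreover $\theta(Sp^2)\chi(T)=e^{(S-T)p^2}\theta(Sp^2)\chi(S)$ tends to zero in every moment as $S\to\infty$. This follows from (2.3), because the multiplier has bounded $L^1$ norm. Hence

$$
\chi(T)=(1-\theta(p^2))\chi(T)+\int_1^\infty\frac{ds}s\,L(T,s)\chi(s).\tag{B.1}
$$

For a small constant $\varepsilon>0$, define

$$
\tilde\chi(T)=\int_1^\infty\frac{ds}s\,L(T,s)\Big[\chi(s)\,\mathbf 1_{|\chi(s)|\le\varepsilon s^{-a/2}}\Big],
$$

where the truncation is pointwise in $x$. This field is translation covariant and solves the heat equation. By (A.1) and (2.8), every realization satisfies

$$
|\partial^\gamma\tilde\chi(T,x)|\le C_\gamma\,\varepsilon\,T^{-(a+|\gamma|)/2}.\tag{B.2}
$$

For every $j$, the discarded part of $\chi(s)$ is at most $|\chi|\,(|\chi|s^{a/2}/\varepsilon)^j$. Its $q$-norm is therefore $O(s^{-\Delta/2-j(\Delta-a)/2})$. The first term of (B.1) equals $-Q_0(T,1)\chi(1)$ for $T>2$. Using (A.1) for both contributions gives

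$$
\|\partial^\gamma(\chi-\tilde\chi)(T)\|_q=O(T^{-M})\qquad\text{for all }\gamma,q,M.\tag{B.3}
$$

In particular, $\tilde\chi$ obeys (2.3).

**Inverting $\mathcal W$.** We solve, realization by realization,

$$
\varphi=\tilde\chi-\mathcal QP[\varphi].\tag{B.4}
$$

The flow is second order and $C^{1/2}$ is an algebra. Thus $P$ is a continuous polynomial map from $E_a^{5/2}$ to $E_{a+y'+2}^{1/2}$, with no constant or linear term. By (A.2), $\mathcal QP$ has Lipschitz constant $O(\varepsilon)$ on a ball of radius $O(\varepsilon)$ in $E_a^{5/2}$.

For small $\varepsilon$, the contraction principle and (B.2) give a unique solution in that ball. It is a limit of Picard iterates, so it is measurable and translation covariant. By (2.4) it satisfies Duhamel's formula for (2.1) for all $T\ge1$, and $\mathcal W\varphi=\tilde\chi$.

**Higher derivatives.** By the implicit function theorem, the solution depends smoothly on $\tilde\chi\in E_a^{5/2}$, with uniform bounds on a small ball. By (B.2), the translates $\tilde\chi(T,x+h)$ depend smoothly on $h$ in that space. Translation covariance therefore gives $\partial^\gamma\varphi\in E_a^{5/2}$ for every $\gamma$, with deterministic bounds.

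We improve this to $\partial^\gamma\varphi\in E_{a+|\gamma|}^{5/2}$ by induction on $|\gamma|$. Differentiating (B.4) gives

$$
\partial^\gamma\varphi=\partial^\gamma\tilde\chi-\mathcal Q\big(P'[\varphi]\,\partial^\gamma\varphi+R_\gamma\big).
$$

Here $R_\gamma$ is built from the functions $\partial^\beta\varphi$ with $|\beta|<|\gamma|$, each differentiated at most twice more. By induction, $R_\gamma\in E^{1/2}_{a+y'+|\gamma|+2}$. If $\partial^\gamma\varphi\in E_b^{5/2}$, then $P'[\varphi]\partial^\gamma\varphi\in E^{1/2}_{b+y'+2}$. By (A.2), the weight $b$ improves to $\min\{a+|\gamma|,b+y'\}$. Finitely many repetitions prove the claim.

Finally, (B.4) and (A.2) now give

$$
|\partial^\gamma(\varphi-\tilde\chi)|\le C_\gamma T^{-(a+y'+|\gamma|)/2}\le C_\gamma T^{-(\Delta+|\gamma|)/2}.
$$

Thus $\varphi$ is a smooth, bounded GFERG trajectory. Together with (B.3), this proves Theorem 1(b). ∎

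## Appendix C: Energy Estimate

We prove Theorem 3 by the $H^{-1}$ method for non-linear diffusion [18], applied on the probability space.

Identify a translation-covariant field with its value at the origin. Then $A=-\partial^2$ is a non-negative self-adjoint operator on square-integrable random variables. Let $H$ be the completion of the range of $A^{1/2}$ in the norm $\|w\|_H=\|A^{-1/2}w\|_2$. Every $w\in H$ is the divergence of a covariant field $j$ with $\|j\|_2=\|w\|_H$. The space $V=H\cap L^4$ is separable and reflexive. It is dense in $H$, since it contains $Ae^{-\epsilon A}u$ for bounded $u$.

Put $w=\varphi-\chi$ and $B(w)=w+g|\chi+w|^2(\chi+w)$. The weak form of (3.3) is

$$
(\partial_Tw,v)_H+\langle B(w)\cdot v\rangle=0\quad(v\in V),\qquad w(1)=0.\tag{C.1}
$$

For vectors $u,v$ we have

$$
(|u|^2u-|v|^2v)\cdot(u-v)=\tfrac12(|u|^2+|v|^2)|u-v|^2+\tfrac12(|u|^2-|v|^2)^2\ge\tfrac14|u-v|^4.
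$$

Hence $B$ is monotone. Using also $g|w||\chi|^3\le\frac12|w|^2+\frac{g^2}2|\chi|^6$, we get

$$
\langle B(w)\cdot w\rangle\ge\tfrac12\|w\|_2^2+\tfrac g4\|w\|_4^4-\tfrac{g^2}2\|\chi\|_6^6.\tag{C.2}
$$

The map $B:V\to V'$ is measurable in $T$, continuous and of cubic growth. By (C.2), it is coercive with respect to $\|w\|_4$, which together with $\|w\|_H$ controls the norm of $V$.

Under these hypotheses, the existence theorem for monotone evolution equations [18] gives a unique solution of (C.1) with $w\in L^4_{\rm loc}(V)\cap C(H)$ and $\partial_Tw\in L^{4/3}_{\rm loc}(V')$. It also gives the identity $\frac12\partial_T\|w\|_H^2=-\langle B(w)\cdot w\rangle$. Setting $\mathcal E=\|w\|_H^2$, we obtain

$$
\partial_T\mathcal E+\|w\|_2^2+\tfrac g2\|w\|_4^4\le g^2\|\chi\|_6^6.\tag{C.3}
$$

Integration proves the bound on $\mathcal E$ in (3.4). The other inequality in (3.4) follows from

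$$
\Phi_\tau(f)-X_\tau(f)=-\lambda^{-1}T^{-1/2}\int_x\partial_\mu f(x)\,j_\mu(T,\sqrt T\,x)
$$

and Minkowski's inequality.

Suppose finally that $\int_1^\infty\|\chi\|_6^6\,ds<\infty$. By (C.3), $\|w\|_2^2+\|w\|_4^4$ is integrable over $[1,\infty)$. Integrate (C.1) from $1$ to $T$ with the fixed test function $v=w(T)$, and use $|B(w)|\le C(|w|+|\chi|^3+|w|^3)$. For almost every $T$, Hölder's inequality gives

$$
\begin{aligned}
\mathcal E(T)&\le C\|w(T)\|_2\int_1^T\big(\|w\|_2+\|\chi\|_6^3\big)ds+C\|w(T)\|_4\int_1^T\|w\|_4^3\,ds\\
&\le C'\big(T^{1/2}\|w(T)\|_2+T^{1/4}\|w(T)\|_4\big).
\end{aligned}
$$

By integrability, $T(\|w\|_2^2+\|w\|_4^4)\to0$ along a sequence of such times $T_k\to\infty$. Thus $\mathcal E(T_k)\to0$. For $T\ge T_k$, Eq. (C.3) gives

$$
\mathcal E(T)\le\mathcal E(T_k)+g^2\int_{T_k}^\infty\|\chi\|_6^6\,ds,
$$

so $\mathcal E(T)\to0$. ∎
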